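# When Is Reasoning About Knowledge of Unawareness Decidable?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Quantification over formulas lets an agent say that there is something of which he is unaware. Halpern and Rêgo determined which combinations of reflexivity, transitivity, and the Euclidean property make the resulting logic decidable. We give a classification for every first-order condition on the accessibility relations that is preserved by p-morphisms and bounds the distance from the actual state. If awareness is generated by primitive propositions, validity is decidable exactly when the frames have bounded size. Without awareness, validity of prenex sentences is decidable exactly when the frames are *tame*: they consist of small cells that interact only through finitely many colors and cannot be folded apart. Tameness also settles the whole awareness-free language for any number of fully introspective agents, and for one agent with either kind of introspection. In all these settings, the only alternative to decidability is r.e.-completeness. For S5 agents with common knowledge, the decidability criterion needs no bound on distance.

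## 1 Introduction

An agent can know that he is unaware of something without being able to say what it is. Halpern and Rêgo [2006] (HR below) captured this by adding a quantifier over formulas to the awareness logic of Fagin and Halpern [1988]. The price was undecidability, which they traced to three causes: awareness, a second agent, and the failure of negative introspection. Only a single Euclidean agent without awareness escaped, in line with the result of Fine [1970] for S5.

This list does not say what separates the two sides. HR's reduction for awareness uses arbitrary awareness sets, whereas the economics literature takes awareness to be generated by primitive propositions. Their reduction for two agents lets the agents' information be related in any way, whereas applications come with assumptions.

Suppose, for example, that a broker knows everything that an investor knows. The logic is still undecidable, even without awareness. If, in addition, the broker never considers more than ten states possible, it becomes decidable. With two such brokers it is undecidable again, even if each considers at most two states possible.

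We find the dividing line behind such examples. Our main theorem applies to any number of relations, which need have none of the usual properties. It shows that a class of frames either is built from small, nearly independent pieces, in which case its prenex logic reduces to the monadic theory of Cantor space, or interprets all finite graphs. In algebraic terms, it determines which of the corresponding classes of Boolean algebras with operators have a decidable first-order theory. We then extend the classification to the whole language in the principal epistemic cases, to common knowledge, and to awareness.

Earlier results concern particular classes, or give only sufficient conditions.

- When quantifiers range over all sets of states, Antonelli and Thomason [2002] proved that two S5 agents already give an unaxiomatizable logic. Fritz [2024] proved decidability for frames with boundedly many kinds of interchangeable states. In our terms, his cells are singletons.
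- Rubin [1976] proved undecidability for Boolean algebras with a distinguished subalgebra. Our first broker example, and our awareness theorem for one S5 agent, are essentially his result.
- Comer [1975] and Burris and Werner [1979] proved decidability for finitely generated varieties of monadic and discriminator algebras. Our upper bound follows their strategy of a Boolean representation followed by Rabin's theorem.
- McKenzie and Valeriote [1989] give a structure theory for decidable locally finite varieties. We assume no local finiteness, and our classes are not closed under products.

Our analysis of frames borrows from the model theory of mutually algebraic and cellular structures [Laskowski and Terry 2020; Braunfeld and Laskowski 2022]. As far as we know, neither the classification nor the obstruction that we call a fold has appeared before.

Section 2 recalls the HR model, and Section 3 defines tameness. Section 4 presents the results, and Section 5 discusses what remains open. The proofs are in the appendix.

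## 2 The HR model

Fix $n$ agents and a countably infinite set $\Phi$ of primitive propositions. The language $\mathcal L_n^{\forall,K,X,A}$ is built from $\Phi$ and propositional variables using $\neg$, $\wedge$, $K_i$, $A_i$, $X_i$, and $\forall x$. An *awareness structure* $M$ has a set $S$ of states, an interpretation of $\Phi$, relations $\mathcal K_i$ on $S$, and sets $\mathcal A_i(s)$ of sentences. Truth at a state $s$ is defined as usual for the connectives, and

- $K_i\varphi$ holds if $\varphi$ holds throughout $\mathcal K_i(s)=\{t:(s,t)\in\mathcal K_i\}$;
- $A_i\varphi$ holds if $\varphi\in\mathcal A_i(s)$;
- $X_i\varphi$ holds if both $K_i\varphi$ and $A_i\varphi$ do;
- $\forall x\varphi$ holds if $\varphi[x/\psi]$ holds for every quantifier-free sentence $\psi$.

Awareness is *generated by primitive propositions* if $\varphi\in\mathcal A_i(s)$ exactly when every primitive proposition in $\varphi$ is in $\mathcal A_i(s)$. Agents *know what they are aware of* if $\mathcal A_i$ is constant along $\mathcal K_i$. The language $\mathcal L_n^{\forall,K}$ omits $A_i$ and $X_i$. A sentence is *prenex* if all its quantifiers come first.

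A *frame* is a tuple $F=(S,\mathcal K_1,\dots,\mathcal K_n,s_0)$, where the *root* $s_0$ is the actual state. Put $\Diamond_iZ=\{s:\mathcal K_i(s)\cap Z\neq\emptyset\}$. An *algebra* on $F$ is a field of subsets of $S$ closed under each $\Diamond_i$.

The truth sets of the quantifier-free sentences form a countable algebra $B_M$, and in $\mathcal L_n^{\forall,K}$ the quantifier in effect ranges over $B_M$. Since $\Phi$ is infinite, every countable algebra arises in this way, even if finitely many primitive propositions have prescribed values in it.

A *p-morphism* is a root-preserving map $f$ between frames with $f(\mathcal K_i(s))=\mathcal K_i(f(s))$ for all $i$ and $s$. A *bisimulation on* $F$ is the kernel of a p-morphism. A class $\mathcal F$ of frames is *standard* if

1. it is defined by a first-order sentence;
2. it is closed under p-morphic images; and
3. for some $d$, every state of every frame in $\mathcal F$ is reachable from the root in at most $d$ steps.

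A sentence is *valid in* $\mathcal F$ if it holds at the root of every structure whose frame is in $\mathcal F$.

For example, take any finite set of Sahlqvist axioms, such as T, 4, and 5, which implies that reachable states are reachable in boundedly many steps. Its rooted frames form a standard class. This covers all transitive logics given by such axioms, and all those with a global modality.

Validity in a standard class is r.e., both for $\mathcal L_n^{\forall,K}$ and when awareness is generated by primitive propositions. To see this, treat states and quantifier-free sentences as two first-order sorts, with relations for truth and awareness and functions for the connectives. A countable model of the semantic clauses gives an awareness structure in which $\Phi$ names the elements of the second sort.

## 3 Tame classes of frames

A *coloring* of a frame is a map $\chi$ from $S$ to a finite set of colors, together with binary relations $\rho_1,\dots,\rho_n$ on the colors. We think of $\rho_i$ as a default, predicting that $(s,t)\in\mathcal K_i$ iff $(\chi s,\chi t)\in\rho_i$.

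Distinct states $s$ and $t$ are *adjacent* if some default is wrong about $(s,t)$ or $(t,s)$. A *link* is an edge $(s,t)\in\mathcal K_i$, with $s\ne t$, that $\rho_i$ does not predict. The *cells* are the connected components of the adjacency graph. A *$k$-scheme* is a coloring with at most $k$ colors whose cells have at most $k$ states each.

Two cells are *copies* if they are isomorphic as colored frames. Since edges between different cells depend only on colors, permuting copies away from the root gives an automorphism.

A *fold* of a cell $C$ not containing the root is a map $f:C\to S\setminus C$ whose extension by the identity is a p-morphism onto the subframe on $S\setminus C$. Intuitively, the states in $f(C)$ can do the work of $C$.

**Definition 3.1:** A class $\mathcal F$ is *tame* if there is $k$ such that every frame in $\mathcal F$ has a $k$-scheme and a set $N$ with the following properties. The set $N$ is a union of cells, contains the root, and has at most $k$ states. For every fold $f$ of a cell outside $N$, the part of the image of $f$ lying outside $N$ is either empty or exactly one cell.

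**Example 3.2:** Suppose that the investor's relation is universal and that the broker's is an equivalence relation with classes of at most ten states. Use one color, with $\rho_1$ full and $\rho_2$ empty. The cells are the broker's classes, and every fold maps a class onto a class. So these frames are tame.

Small cells are not enough. Take a reflexive, transitive frame with a root, infinitely many incomparable two-state clusters above it, and one infinite cluster on top. With a color for each level, the cells are the two-state clusters and the remaining singletons. A two-state cluster can be folded onto any two states of the top cluster, and these lie in different cells. We will see that this alone causes undecidability. ∎

For introspective agents there is a simpler description. Suppose that every $\mathcal K_i$ is transitive and Euclidean, and call the nonempty sets $\mathcal K_i(s)$ the *information sets* of agent $i$. *Deleting* one of them means removing all $\mathcal K_i$-edges into it. A frame is *$k$-sparse* if, after at most $k$ information sets are deleted, each connected component of the remaining graph has at most $k$ states and is strongly connected. For S5 agents, strong connectivity is automatic.

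## 4 Complexity

**Theorem 4.1:** *Let $\mathcal F$ be standard. Validity in $\mathcal F$ of prenex sentences of $\mathcal L_n^{\forall,K}$ is decidable if $\mathcal F$ is tame, and r.e.-complete otherwise.*

The proof also shows that the first-order theory of the algebras on frames in $\mathcal F$ is decidable iff $\mathcal F$ is tame.

The lower bound rests on one idea. Every failure of tameness gives an infinite matching $x_m\leftrightarrow y_m$ that is definable with quantifiers but invisible to the operators $\Diamond_i$. The two ends can then be labeled independently, and the pairs of labels that occur infinitely often describe an arbitrary finite graph. For the upper bound, we show that in a tame class a limit of cells is again essentially a cell. This lets us spread the cells over Cantor space.

**Theorem 4.2:** *Let $\mathcal F$ be standard, and suppose that either*

*(a) all its relations are transitive and Euclidean, or*

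*(b) $n=1$, and its frames are all transitive or all Euclidean.*

*Then validity in $\mathcal F$ for the whole of $\mathcal L_n^{\forall,K}$ is decidable if $\mathcal F$ is tame, and r.e.-complete otherwise. In case (a), $\mathcal F$ is tame iff there is $k$ such that all its frames are $k$-sparse.*

Case (a) gives the three broker examples. In the first, there can be many large information sets. In the third, the brokers' small information sets can form long chains.

Our lower bounds pass to every larger first-order class, standard or not. HR's awareness-free undecidability results therefore follow from the first broker example and from the class of linear preorders. Their decidability result is the Euclidean part of (b).

With common knowledge in the language, condition 3 can be dropped for S5 agents.

**Theorem 4.3:** *Let $\mathcal G$ be a class of unrooted frames whose relations are equivalence relations. Suppose that $\mathcal G$ is defined by a first-order sentence and is closed under p-morphic images and generated subframes. Validity in $\mathcal G$ for $\mathcal L_n^{\forall,K}$ extended with common knowledge is decidable iff there is $k$ such that every connected frame in $\mathcal G$ is $k$-sparse.*

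Finally, we restore awareness, under the assumptions usually made in applications [Halpern and Rêgo 2009]. The threshold moves from tameness to bounded size.

**Theorem 4.4:** *Let $\mathcal F$ be standard, and let awareness be generated by primitive propositions. Validity in $\mathcal F$ for $\mathcal L_n^{\forall,K,X,A}$ is decidable if there is a finite bound on the size of the frames in $\mathcal F$, and r.e.-complete otherwise. The same holds if agents know what they are aware of.*

## 5 Conclusion

Decidability in the HR logic is governed by the shape of the frames. The three causes of undecidability found by HR are all ways of hiding a matching from the modal operators, and the prenex logic is decidable whenever the frames leave no room to hide one.

The classification has limits. For arbitrary relations, our upper bound covers only prenex sentences; we have not found the exact boundary for the whole language outside Theorem 4.2. Without a bound on distance, we have Theorem 4.3 and the inherited lower bounds, but no general upper bound. Finally, tameness is a structural criterion, and we do not claim that it can be tested from the defining sentence. Even without quantifiers, it is undecidable whether a first-order condition yields a decidable modal logic [Michaliszyn 2026].

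## A Proof of Theorems

Throughout, $\mathcal F$ is standard. Let $\Box\varphi$ be the conjunction of all $K_{i_1}\cdots K_{i_j}\varphi$ with $0\le j\le d$. At the root, it says that $\varphi$ holds everywhere. So a first-order formula about $B_M$ can be expressed at the root by a prenex formula: put it in prenex form and replace each equation $\tau=\tau'$ by $\Box(\tau\Leftrightarrow\tau')$.

An *atom* is a minimal nonempty member of $B_M$. We specify a structure by giving a frame and countably many generators for $B_M$.

### Lower bounds

Let $U$ and $V$ be disjoint finite nonempty sets, and let $E\subseteq U\times V$ project onto both. A *listing* of $E$ is a sequence $(u_m,v_m)_{m\in\mathbb N}$ of members of $E$ in which each member occurs infinitely often.

A first-order formula $\mu(x,y)$ with parameters *codes $E$ in $M$* if, for some listing, the pairs in $B_M$ satisfying $\mu$ can be enumerated as $(x_m,y_m)$ so that the following conditions hold, along with their analogues for $y_m$ and $V$.

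- **C1.** The $x_m$ are nonempty and pairwise disjoint. For each $u$, some member of $B_M$ contains the $x_m$ with $u_m=u$ and is disjoint from the others.
- **C2.** For all $Z\in B_M$ and $u\in U$, the truth value of $x_m\subseteq Z$ is eventually constant on $\mathbb N_u=\{m:u_m=u\}$.

Call $\mathcal F$ *hard* if a single $\mu$, with varying values of its parameters, codes every $E$ in some structure over $\mathcal F$.

**Lemma A.1:** *If $\mathcal F$ is hard, then validity of prenex sentences is undecidable in $\mathcal F$ and in every larger class. It is r.e.-complete whenever it is r.e.*

**Proof:** Let $R$ be a binary relation on a finite nonempty set $D$. Take $U=D\times\{0,1\}$, and let $V$ be the disjoint union of $D$ and $R$. Let $E$ join each $a\in D$ to $(a,0)$ and $(a,1)$, and each $(a,b)\in R$ to $(a,0)$ and $(b,1)$. Every element of $V$ has two neighbors. Once $D\times\{0\}\subseteq U$ and $D\subseteq V$ are marked, $R$ is uniformly definable in this graph.

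Suppose that $\mu$ codes $E$ in $M$, and represent the index $m$ by $(x_m,y_m)$. Let $\mathcal P$ consist of the sets $\{m:x_m\subseteq Z\}$ and $\mathcal Q$ of the sets $\{m:y_m\subseteq Z\}$, for $Z\in B_M$. By C1 and C2, $\mathcal P$ consists exactly of the unions of sets $\mathbb N_u$, up to finite differences. Similarly for $\mathcal Q$ and the sets $\mathbb N_v$.

A set that differs finitely from $\mathbb N_u$ is not in $\mathcal Q$, since it splits $\mathbb N_v$ into two infinite parts for any neighbor $v$ of $u$. Hence a member of $\mathcal P$ is finite iff all its subsets in $\mathcal P$ belong to $\mathcal Q$. Any set of indices is finite iff it is contained in a finite member of $\mathcal P$. So finiteness is definable.

The elements of $U$ and $V$ are now represented by the infinite members of $\mathcal P$ and $\mathcal Q$ that are minimal up to finite differences. A pair is in $E$ iff its representatives have infinite intersection. Two more parameters supply the marks.

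We thus have fixed formulas $\delta(x,\bar z)$ and $\varepsilon(x,x',\bar z)$ that define any given $(D,R)$, with repetitions, in a suitable structure. For an equality-free sentence $\theta$ about $R$, let $\theta^*$ be $\forall\bar z(\exists x\,\delta\Rightarrow\theta^{\delta,\varepsilon})$, where $\theta^{\delta,\varepsilon}$ relativizes $\theta$ to $\delta$ and replaces $R$ by $\varepsilon$. If $\theta$ is valid, then $\theta^*$ holds in every structure. If $\theta$ has a finite countermodel, then $\theta^*$ is not valid in $\mathcal F$.

These two sets of sentences $\theta$ are effectively inseparable, by Trakhtenbrot's theorem [Börger, Grädel, and Gurevich 1997]. No decidable set separates such a pair, and any r.e. set that does is r.e.-complete [Smullyan 1961]. ∎

Let $\mathrm{tp}(c,a)$ record, for each $i$, whether $(c,a)\in\mathcal K_i$ and whether $(a,c)\in\mathcal K_i$. An *array* consists of states $c_r$ and pairwise distinct states $a_{r,j}$, for $r,j\in\mathbb N$, such that
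$$\mathrm{tp}(c_r,a_{r,j})\neq\mathrm{tp}(c_r,a_{r',j'})\quad\text{whenever } r<r'.$$
By compactness, if $\mathcal F$ contains arbitrarily large finite square arrays, then it contains an array. The next lemma is a standard Ehrenfeucht–Mostowski construction.

**Lemma A.2:** *Suppose that a frame in $\mathcal F$ contains states $c_r$ and pairwise distinct states $a_{r,j}$, for $r,j\in\mathbb N$. Then some $F^*\in\mathcal F$ contains such states indexed by $\mathbb Q$, with the following property. For all order automorphisms $g$ and $h_r$ ($r\in\mathbb Q$) of $\mathbb Q$, the map*
$$c_r\mapsto c_{g(r)},\qquad a_{r,j}\mapsto a_{g(r),h_r(j)}$$
*extends to an automorphism of $F^*$. If the given states form an array, the new ones satisfy the same inequalities.*

**Proof:** Add Skolem functions, and fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Introduce constants with rational indices. Given a sentence involving them, treat its indices as variables over $\mathbb N$. Bind these with the quantifier "for $\mathcal U$-almost all", taking the rows in increasing order, each followed by its own columns in increasing order.

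The sentences that come out true form a complete consistent theory. It is invariant under the displayed maps, and it contains the required inequalities. Let $F^*$ be the Skolem hull of the constants in a model of this theory. ∎

**Lemma A.3:** *If a frame in $\mathcal F$ contains an array, then $\mathcal F$ is hard.*

**Proof:** Take $F^*$ from Lemma A.2 and a listing of $E$. A *strip* is a set $\{a_{r,j}:r\in\mathbb Q,\ j\in J\}$, where $J$ is an open interval with endpoints in $\mathbb Q+\sqrt2$. For $w\in U\cup V$, choose disjoint such intervals $J_w$ and rationals $j(w)\in J_w$. Put
$$x_m=\{a_{m,j(u_m)}\},\qquad y_m=\{a_{m,j(v_m)}\},$$
and call these states *marked*. The generators are the strips, the $x_m$ and $y_m$, the set $\Gamma$ of all $c_r$, and the singletons $\{c_m\}$ for $m\in\mathbb N$. Let $P$ and $Q$ be the unions of the strips given by the $J_u$ and the $J_v$, respectively. The strips witness C1.

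Each $Z\in B_M$ is built from finitely many generators, so it is invariant under all automorphisms that preserve them. Suppose that the singletons among them lie in rows at most $m_0$. For $m,m'>m_0$, take $g$ fixing $(-\infty,m_0]$ pointwise with $g(m)=m'$, and let every $h_r$ be the identity. Then $a_{m,j}\in Z$ iff $a_{m',j}\in Z$. This gives C2.

Now suppose that $Z$ contains an unmarked state $a_{r,j}$. Choose an interval around $j$ avoiding the marked positions of row $r$ and the endpoints of the strips used to build $Z$. Moving the states of row $r$ within this interval preserves the relevant generators. Hence $Z$ contains all these states, and some strip splits $Z$. It follows that the atoms below $P$ are exactly the $x_m$, and those below $Q$ are exactly the $y_m$.

Let $\mu(x,y)$ say that $x\subseteq P$ and $y\subseteq Q$ are atoms and that, for each $i$,
$$\Gamma\cap\Diamond_ix=\Gamma\cap\Diamond_iy\quad\text{and}\quad\forall Z\subseteq\Gamma\,(x\subseteq\Diamond_iZ\Leftrightarrow y\subseteq\Diamond_iZ).$$
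This holds of $(x_m,y_m)$, since an automorphism fixing $\Gamma$ pointwise sends $x_m$ to $y_m$. It fails of $(x_m,y_{m'})$ for $m\ne m'$, as witnessed by $c_{\min(m,m')}$. ∎

The next lemma is a binary, uniform version of a theorem of Laskowski and Terry [2020].

**Lemma A.4:** *If no frame in $\mathcal F$ contains an array, then there is $k$ such that every frame in $\mathcal F$ has a coloring with at most $k$ colors in which each state is adjacent to at most $k$ others.*

**Proof:** Call $b$ and $b'$ *$l$-close* if $\mathrm{tp}(b,a)=\mathrm{tp}(b',a)$ for all but at most $l$ states $a$. We claim that, for some $l$, any $l$ states of a frame in $\mathcal F$ include two that are $l$-close.

Otherwise, compactness gives a frame with states $b_0,b_1,\dots$, any two of which differ at infinitely many $a$. Let $\tau(a)$ be the limit of $\mathrm{tp}(b_j,a)$ along a nonprincipal ultrafilter. At most one $b_j$ differs from $\tau$ at only finitely many states; discard it.

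Fix $m$. Recursively choose $c_r$ among the $b_j$ so that it agrees with $\tau$ on $H_0\cup\dots\cup H_{r-1}$. Then choose a set $H_r$ of $m$ states on which $\tau$ is constant and $c_r$ disagrees with $\tau$. The $H_r$ are disjoint. Keep $m$ indices for which the constant value is the same. Read in reverse order, they give an $m\times m$ array. Since $m$ was arbitrary, this is a contradiction.

Given a frame, take a maximal family $b_1,\dots,b_h$ of states, no two of which are $l$-close. Color $s$ by an index $j$ such that $s$ is $l$-close to $b_j$, together with $\mathrm{tp}(b_1,s),\dots,\mathrm{tp}(b_h,s)$. There is then a function $\theta$ such that, for each $s$, we have $\mathrm{tp}(s,t)=\theta(\chi s,\chi t)$ for all but at most $l$ states $t$.

If colors $\alpha$ and $\beta$ each have more than $2l$ states, choose $2l+1$ states of each. At most $2l(2l+1)$ of the resulting pairs violate the equation in either direction, so some pair violates neither. Thus $\theta(\beta,\alpha)$ is the reverse of $\theta(\alpha,\beta)$, and we use $\theta$ to define the defaults between these colors.

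Give each of the boundedly many remaining states its own color, and refine the other colors by recording $\mathrm{tp}$ with these states. The remaining states are then adjacent to nothing, and every other state is adjacent to at most $l$ states. ∎

**Lemma A.5:** *If a frame in $\mathcal F$ has a coloring with bounded adjacency degree and an infinite cell, then $\mathcal F$ is hard.*

**Proof:** By König's lemma, the adjacency graph has a ray $z_0,z_1,\dots$ in which $z_j$ and $z_{j'}$ are at distance $|j-j'|$. Consider the ball of radius $r$ around $z_j$, with its center, colors, and relations, and with the forward and backward half-rays from $z_j$ marked. For each $r$, there are finitely many isomorphism types.

By diagonalization, choose $j_0<j_1<\cdots$ with $j_{m+1}-j_m\ge m+2$ such that, for each $r$, the type of the ball around $z_{j_m}$ is eventually constant. Put $x_m=\{z_{j_{2m}}\}$ and $y_m=\{z_{j_{2m+1}}\}$. Let $\Sigma$ be the union of the segments from $x_m$ to $y_m$. The generators are the color classes, the singletons $\{z_j\}$, the set $\Sigma$, and the sets $\bigcup_{u_m=u}x_m$ and $\bigcup_{v_m=v}y_m$. Then C1 holds.

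Adjacency between singletons is definable from the color classes. Let $\mu(x,y)$ say that $x$ and $y$ are atoms below $\bigcup_mx_m$ and $\bigcup_my_m$, respectively, and that every $Z$ containing $x$ and closed under adjacency within $\Sigma$ contains $y$. The segments are finite and pairwise nonadjacent, so $\mu$ defines the pairs $(x_m,y_m)$.

For each $Z\in B_M$, membership of $s$ in $Z$ is determined by the isomorphism type of a ball of fixed radius around $s$, labeled by finitely many generators. This follows by induction. Indeed, $s\in\Diamond_iZ$ iff either $s$ has a successor in $Z$ within distance 1, or, for some $\beta$ with $(\chi s,\beta)\in\rho_i$, the set $Z$ has more states of color $\beta$ than lie within distance 1 of $s$.

For large $m$, this ball around $x_m$ contains no other endpoint of a segment and none of the finitely many singletons in question. It meets $\Sigma$ in the forward half-ray. So its labeled type depends only on $u_m$. The argument for $y_m$ is symmetric, and C2 follows. ∎

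The remaining lower bounds concern frames that do have a $k$-scheme. Call a cell *frequent* if it has infinitely many copies and does not contain the root.

**Lemma A.6:** *Let a frame in $\mathcal F$ have a $k$-scheme. Let $C_0,C_1,\dots$ be distinct copies of a cell $C$, write $w_m$ for the copy of $w\in C$ in $C_m$, and fix $p,q\in C$. Suppose that, for every listing, there is a bisimulation $\sim$ such that*

*(a) $w_m\sim w_l$ whenever $(u_m,v_m)=(u_l,v_l)$;*

*(b) $p_m\sim p_l$ if $u_m=u_l$, and otherwise no state of $C_m$ is equivalent to $p_l$; likewise for $q$ and $v$;*

*(c) each set $\{s:(\chi s,\chi w)\in\rho_i\}$, for $w\in C$, is a union of classes.*

*Then $\mathcal F$ is hard.*

**Proof:** Call the states of the $C_m$ *marked*. The generators are their singletons and the finitely many classes that contain marked states. Let $\Sigma$ be the union of these classes.

We claim that every $Z\in B_M$ differs from a union of classes $Z_0$ in finitely many marked states. Only closure under $\Diamond_i$ needs checking. Let $s$ lie outside the finitely many cells where $Z$ and $Z_0$ differ. If $s$ sees a state of $Z_0\setminus Z$, then by (a) it sees infinitely many equivalent copies, so it sees $Z$. It sees a state $z\in Z\setminus Z_0$ iff $(\chi s,\chi z)\in\rho_i$. Hence, outside those cells, $\Diamond_iZ$ agrees with the union of $\Diamond_iZ_0$ and some of the sets in (c). This is a union of classes, proving the claim.

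Every nonempty member of $B_M$ below $\Sigma$ therefore contains a marked state. So the atoms below $\Sigma$ are exactly the marked singletons.

Use the singletons in $C_0$ as parameters. Every color of a marked state occurs in $C_0$. Thus, for marked $w,z\notin C_0$, whether $(\chi w,\chi z)\in\rho_i$ is determined by the edges between $C_0$ and $w$ and those between $C_0$ and $z$. Adjacency among these states is consequently definable, and so is the family $\{C_m:m\ge1\}$.

Let $P$ and $Q$ be the unions of the classes of the $p_m$ and the $q_m$, respectively. Let $\mu$ define the pairs $x_m=C_m\cap P$ and $y_m=C_m\cap Q$ for $m\ge1$. Omitting the first term of a listing leaves a listing. Now C1 follows from (b), and C2 follows from (b) and the claim. ∎

**Lemma A.7:** *If a $k$-scheme on a frame in $\mathcal F$ has a frequent cell $C$ that is not strongly connected by links, then $\mathcal F$ is hard.*

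**Proof:** Choose a nonempty proper subset $Y$ of $C$ that is closed under links, and put $Y'=C\setminus Y$. We will identify corresponding states in an infinite family of copies of $C$, away from the root, so that all their classes are infinite.

Such an equivalence is a bisimulation provided that it respects links. That is, if $s\sim s'$ and $s$ has a link to $z$, then $z$ must be equivalent to its copy in the cell of $s'$. To see that this suffices, note that loops are matched by loops. If $s$ sees $z$ as predicted by the default, then $s'$ sees every state equivalent to $z$ outside its own cell, and there is such a state.

Suppose first that there is a $\mathcal K_i$-link from $p\in Y'$ to $q\in Y$. Index the copies by $(r,j,l)\in\mathbb N^3$. Identify corresponding states of $Y$ when $r$ agrees, and corresponding states of $Y'$ when $(r,j)$ agrees. This respects links. In the quotient, let $a_{r,j}$ be the classes of the copies of $p$, and $c_r$ those of $q$. Then $(a_{r,j},c_{r'})\in\mathcal K_i$ iff $r=r'$. The quotient is in $\mathcal F$ and contains an array, so Lemma A.3 applies.

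Otherwise, $Y'$ is also closed under links. Given a listing, identify $w_m$ with $w_l$ if $w\in Y$ and $u_m=u_l$, or if $w\in Y'$ and $v_m=v_l$. This respects links and colors. So Lemma A.6 applies with any $p\in Y$ and $q\in Y'$. ∎

**Lemma A.8:** *Let $f$ be a fold of a frequent cell $C$ in a $k$-scheme on a frame in $\mathcal F$. If $f(C)$ meets two frequent cells, or meets one without containing it, then $\mathcal F$ is hard.*

**Proof:** Suppose that $f(C)$ meets a frequent cell $D$ without containing it. Let $y=f(w)\in D$ have a $\mathcal K_i$-link to $y'$. Since $f$ is a p-morphism, either $y'\in f(C)$ or $w$ sees $y'$. In the latter case, $w$ sees all copies of $y'$ outside $C$, and hence so does $y$. This contradicts the definition of a link. So $f(C)\cap D$ is closed under links, and Lemma A.7 applies.

Now suppose that $f(p)\in D_1$ and $f(q)\in D_2$, for distinct frequent cells $D_1$ and $D_2$. Reserve copies $C_0,C_1,\dots$ and $C'$ of $C$, and infinitely many copies of each of $D_1$ and $D_2$. Take all of them distinct, and disjoint from $f(C)$ and the root.

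Given a listing, assign distinct reserved copies $D_1^u$ and $D_2^v$ to the labels. Conjugate $f$ by an automorphism that sends $C,D_1,D_2$ to $C_m,D_1^{u_m},D_2^{v_m}$ and fixes the other cells met by $f(C)$. This gives a fold $f_m$ of $C_m$.

Let $g$ agree with $f_m$ on $C_m$ and be the identity elsewhere. Then $g$ is a p-morphism onto the subframe on $S\setminus\bigcup_mC_m$. An edge between two different $C_m$ is preserved by applying their folds in succession, and all other requirements follow from a single fold.

The kernel of $g$ satisfies (a) and (b) of Lemma A.6. For (c), the states of $C'$ form singleton classes. So, if $w'\in C'$ is the copy of $w$, then $\Diamond_i\{w'\}$ is a union of classes. Outside $C'$, it agrees with the set in (c). ∎

### Upper bounds

Given $M$, let $t(s)$ be the set of quantifier-free sentences of $\mathcal L_n^{\forall,K}$ true at $s$, viewed as a point of $2^\omega$. Let $X$ be the closure of $t(S)$. Put $(x,y)\in\mathcal K_i^X$ if $\psi\in y$ implies $\neg K_i\neg\psi\in x$.

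A sequence of closed subsets of $2^\omega$ converges if, for each $l$, their sets of prefixes of length $l$ are eventually constant. This makes the closed sets a compact space that embeds in $2^\omega$. We use two standard facts about modal duality [Blackburn, de Rijke, and Venema 2001].

- **D1.** On an $\aleph_1$-saturated elementary extension of $M$, the map $t$ is a p-morphism onto $X$. Hence $X$, with root $t(s_0)$, is in $\mathcal F$. Under the natural interpretation on $X$, a quantifier-free sentence holds at $x$ iff it belongs to $x$, and the truth sets of these sentences are the clopen sets.
- **D2.** The set $\mathcal K_i^X(t(s))$ is the closure of $t(\mathcal K_i(s))$, and the map $x\mapsto\mathcal K_i^X(x)$ is continuous. In particular, $\mathcal K_i^X$ is closed.

Given a $k$-scheme, let $\mathcal T$ be the closure of the family of sets $t(C)$, for $C$ a cell. Its members have at most $k$ points, and they cover $X$. Call $M$ *$k$-coherent* if, for some $k$-scheme and some $N\subseteq X$ with $|N|\le k$, the sets $T\setminus N$ for $T\in\mathcal T$ are pairwise equal or disjoint.

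**Lemma A.9:** *For each $k$, there is an algorithm that accepts every sentence of $\mathcal L_n^{\forall,K}$ true at the root of a $k$-coherent structure over $\mathcal F$, and rejects every sentence unsatisfiable in $\mathcal F$.*

**Proof:** Rabin [1969] proved that the theory of $2^\omega$, with quantifiers over points, closed sets, and $F_\sigma$ sets, is decidable. We describe a $k$-coherent structure $M$ in this language, using boundedly many parameters.

*The algebra.* The family $Y=\{T\cup N:T\in\mathcal T\}$ is compact, so we may regard it as a closed subset of $2^\omega$. For $y\in Y$ and $\sigma\in\{0,1\}^{2k}$, walk down the tree of prefixes of members of $y$, taking direction $\sigma_j$ at the $j$th branching. This selects a point $e(y,\sigma)\in y$, and every point of $y$ is selected by some $\sigma$.

The first $l$ bits of $e(y,\sigma)$ depend only on the prefixes of length $l$ of members of $y$. Thus $e$ is a continuous surjection from $Y\times\{0,1\}^{2k}$ onto $X$.

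By coherence, $e(y,\sigma)=e(y',\sigma')\notin N$ implies that $y=y'$. The kernel of $e$ is therefore definable from the closed sets
$$\{y:e(y,\sigma)=e(y,\sigma')\}\quad\text{and}\quad\{y:e(y,\sigma)=\nu\}\quad(\nu\in N).$$
Since $e$ is a quotient map, the clopen subsets of $X$ correspond exactly to the tuples $(O_\sigma)$ of relatively clopen subsets of $Y$ that respect this kernel. This condition on tuples is expressible in Rabin's language.

*The states.* Pass to a countable elementary substructure of $M$, expanded by the colors and by the truth sets of all sentences. This preserves cells, membership in $\mathcal F$, and the truth of sentences.

Give each cell $C$ a *key* $(j,\lambda,y)$. Here $j$ is its isomorphism type, $y=t(C)\cup N$, and $\lambda$ assigns to each position $w$ of the cell a string with $e(y,\lambda(w))=t(w)$. Let $q$ exceed the quantifier rank of the sentence defining $\mathcal F$ by 2. Whenever more than $q$ cells have the same key, keep just $q$ of them, always retaining the root's cell.

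The smaller frame is in $\mathcal F$, by the Ehrenfeucht–Fraïssé strategy that matches copies with copies. Relating corresponding states in cells with the same key gives a bisimulation between the two structures, since at least two cells survive from any key that had two. This preserves all sentences, by induction on the number of quantifiers and then on length.

The remaining states are tuples $(j,\lambda,c,w,y)$, where $c\le q$ and $y$ belongs to a countable set $D_{j,\lambda,c}\subseteq Y$. Two states share a cell iff they agree on $j,\lambda,c,y$. Edges within a cell are given by $j$, and edges between cells by the defaults. A state belongs to the set represented by $(O_\sigma)$ iff $y\in O_{\lambda(w)}$.

*The algorithm.* For each of the finitely many choices of defaults, we now have formulas that define a frame and a family of its subsets from closed and $F_\sigma$ parameters. Given $\varphi$, ask whether some parameters and some root satisfy the following conditions:

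1. the frame satisfies the sentence defining $\mathcal F$;
2. the family is an algebra; and
3. $\varphi$ holds at the root, with quantifiers ranging over this algebra, for some values in it of the primitive propositions of $\varphi$.

This is a sentence of Rabin's language. We have shown that it is true if $\varphi$ has a $k$-coherent model. Conversely, the family defined by any parameters is countable, since a closed subset of $2^\omega$ has countably many relatively clopen subsets. So, if the sentence is true, we obtain a structure over $\mathcal F$ satisfying $\varphi$. ∎

### The main results

**Proof of Theorem 4.1:** We first show that a class that is not hard is tame. By Lemmas A.3 and A.4, its frames have colorings with boundedly many colors and bounded degree. By Lemma A.5 and compactness, the cells of these colorings have bounded size. So, for some $k$, every frame has a $k$-scheme.

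Let $N_l$ be the union of the root's cell and all cells with fewer than $l$ copies. Its size is bounded in terms of $k$, $l$, and $n$. If the class is not tame, then for every $l$ some frame has a fold of a cell outside $N_l$ whose image either meets two cells outside $N_l$, or meets one without containing it.

With constants for the cell and its image, these are first-order conditions. Compactness gives such a fold in which the cells concerned are frequent, contrary to Lemma A.8. The lower bound now follows from Lemma A.1.

Conversely, suppose that $\mathcal F$ is tame, with bound $k$. The roots of $M$ and $X$ satisfy the same quantifier-free sentences, and hence the same prenex sentences. By D1 and Lemma A.9, it suffices to show that $X$ is $k$-coherent. Take the scheme and the set $N$ that tameness provides for $X$.

A member $T$ of $\mathcal T$ is either a cell or a limit of distinct cells $C_m$. In the latter case, we may assume that the $C_m$ are copies and that each sequence $w_m$ of corresponding states converges, say to $f(w)$. Choose one of the copies, $C$, disjoint from $N\cup T$. We claim that $f$ is a fold of $C$.

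Edges within $C$ are preserved because $\mathcal K_i^X$ is closed. If $w\in C$ has an edge to or from $z\notin C$, then almost all $w_m$ have the same edge, and hence so does $f(w)$.

In the other direction, suppose that $f(w)$ sees $z\notin C$. By D2, there are $z_m\to z$ such that $w_m$ sees $z_m$ for almost all $m$. If $z_m\in C_m$ infinitely often, then $w$ sees a state of $C$ that $f$ maps to $z$. Otherwise, the edges $(w_m,z_m)$ are eventually predicted by the default. Since $z_m\notin C$ for large $m$, the state $w$ sees these $z_m$, and therefore sees $z$. This proves the claim.

By tameness, every $T\setminus N$ is empty or a cell. So $X$ is $k$-coherent. ∎

**Proof of Theorem 4.2:** The lower bound is Theorem 4.1. A tame class is not hard, by Theorem 4.1 and Lemma A.1. By Lemma A.9, it therefore suffices to show that, if $\mathcal F$ is not hard, then all its structures are coherent with a common bound.

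*Transitive and Euclidean relations.* The *block* of an information set $H$ of agent $i$ is $\{s:\mathcal K_i(s)=H\}$. It contains $H$, and different blocks of the same agent are disjoint. Many large blocks of one agent give a large array, with $a_{r,j}$ in the $r$th block and $c_r$ in its information set. So, for some $l$, each frame has at most $l$ blocks with more than $l$ states. Delete their information sets.

Color each state by the deleted information sets and corresponding blocks that contain it. Let the defaults predict exactly the deleted edges. Adjacency is then given by the remaining edges between distinct states, all of which are links, and it has bounded degree.

By Lemmas A.5 and A.7 and compactness, the cells have bounded size and only boundedly many fail to be strongly connected. Delete the remaining information sets within those exceptional cells. Thus all frames are $k$-sparse for some $k$.

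Now suppose that all frames are $k$-sparse, and use the coloring just described. Write $T\in\mathcal T$ as $f(C)$, where $f(w)=\lim t(w_m)$ along a sequence, possibly constant, of copies of $C$. By D2, there are two possibilities for $\mathcal K_i^X(f(w))$. If $\mathcal K_i(w)$ is a deleted set $H$, it is the closure of $t(H)$. Otherwise, it is $f(\mathcal K_i(w))$.

Let $N_0$ be the union of those closures of sets $t(H)$, for deleted $H$, that have at most $k$ points. Call a $\mathcal K_i^X$-edge *narrow* if its source has at most $k$ successors under $\mathcal K_i^X$. Let $N$ consist of the points reachable from $N_0$ by at most $k$ narrow edges. Its size is bounded in terms of $k$ and $n$.

Suppose that $T=f(C)$ and $T'=f'(C')$ share a point outside $N$. Undeleted edges of $C$ map to narrow edges and $C$ is strongly connected, so $T\cap N_0=\emptyset$.

Let $f(w)=f'(w')$, and let $(w,z)$ be an undeleted $\mathcal K_i$-edge. If $\mathcal K_i(w')$ were deleted, then $f(z)$ would lie in $N_0$. So it is not deleted, and $f(z)\in T'$. Following paths in $C$ gives $T\subseteq T'$, and symmetry gives equality.

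This proves coherence. It also shows that sparseness implies decidability, and hence tameness, which completes case (a).

*One Euclidean relation.* A rooted Euclidean frame consists of the root and at most one cluster, which may contain the root. Color the root, its other successors, and the remaining states differently. The defaults can then be chosen so that all cells are singletons, and coherence is immediate.

*One transitive relation.* We count an irreflexive state as a cluster. By Lemma A.7 and compactness, only boundedly many cells of a $k$-scheme fail to be strongly connected by links. Fix $l\ge\max(k,3)$. Give a separate color to each state of these cells and of the cells with fewer than $l$ copies. Call the resulting scheme *normal*.

Each remaining cell with more than one state is a cluster. It lies in a cluster by strong connectivity. If that cluster contained a state $z$ outside the cell, consider a link $(s,s')$ in the cell. Then $s$ would see, through $z$, the copy of $s'$ in a third cell, which is impossible. For such a cell, the states that its members see by default are exactly its strict successors, and these are the same for all its copies.

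Let $T=f(C)\in\mathcal T$, as before. It lies in a cluster $\Delta$ of $X$. Suppose that $T\ne\Delta$. For $w\in C$, let $G$ be the closure of $t(\{s:(\chi w,\chi s)\in\rho_1\})$. By D2,
$$G\subseteq\mathcal K_1^X(f(w))\subseteq T\cup G,$$
where the first inclusion uses $T\subseteq\Delta\subseteq\mathcal K_1^X(f(w))$. Hence $\Delta$ meets $G$ and sees all of $G$. Two clusters with this property see each other, so each color gives at most one such $\Delta$. If $|C|>1$, then $G$ is also closed under successors, so it is exactly the set seen from $\Delta$.

We claim that $l$ can be chosen, uniformly in $M$, so that $|C|>1$ implies $|\Delta|\le l$. Suppose not. For a counterexample, take a saturated elementary extension, collapse the strict successors of $C$ by $t$, and leave the other states alone. This is a p-morphism, since those successors form a generated subframe. The image has at least $l$ clusters of size between 2 and $k$ whose strict successors are exactly the states seen from one cluster of size greater than $l$.

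By compactness, some frame in $\mathcal F$ has infinitely many such small clusters, with the large cluster infinite. In a normal scheme on this frame, the states of the infinite cluster are singleton cells. All but finitely many of the small clusters are cells. Otherwise, two of them would consist of singleton cells with the same colors, and would see each other.

Any map from a small cluster into the infinite cluster is a fold. We can therefore fold a frequent cell onto two frequent cells, contradicting Lemma A.8. This proves the claim.

For this $l$, let $N$ be the union of the clusters of $X$ that have at most $l$ points and properly contain a member of $\mathcal T$. There are boundedly many. If $T$ and $T'$ share a point outside $N$, they lie in one cluster. If it has at most $l$ points, both equal it. Otherwise, both are singletons. In either case, $T=T'$. ∎

**Proof of Theorem 4.3:** Only connected frames matter for validity. If their diameters are bounded, their rooted versions form a standard class in which $\Box$ defines common knowledge. Theorem 4.2 then applies.

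Suppose that the diameters are unbounded. The frames are not uniformly sparse, because a shortest path in a $k$-sparse frame uses each deleted information set at most once, with fewer than $k$ other edges in a row. It remains to prove undecidability.

By compactness and closure under generated subframes, some connected frame in $\mathcal G$ has a ray $z_0,z_1,\dots$ with $z_j$ and $z_{j'}$ at distance $|j-j'|$. Repeat the construction of Lemma A.5 without colors, using the edges of the frame for adjacency. Choose the $j_m$ so that each modal formula in three variables is eventually constant in truth value at $z_{j_m}$, when the variables denote $\{z_{j_m}\}$ and the two half-rays. There are countably many such formulas, so diagonalization permits this.

On a connected frame, common knowledge yields only the empty set or the whole frame. So every member of $B_M$ is given by an ordinary modal formula in the generators. Its truth at a state depends only on a ball of fixed radius. For large $m$, its truth at $x_m$ is therefore that of one of the three-variable formulas, depending only on $u_m$, and likewise for $y_m$. This gives C2. Lemma A.1 applies with common knowledge in place of $\Box$. ∎

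**Proof of Theorem 4.4:** Suppose that the frames have bounded size. The *profile* of a quantifier-free sentence $\psi$ is the tuple of truth sets of $\psi,A_1\psi,\dots,A_n\psi$. Since awareness is generated by primitive propositions, the profile of a compound sentence is determined by the profiles of its parts.

The truth of any sentence $\varphi$ can therefore be computed from the frame, the set of profiles of all primitive propositions, and the profiles of those occurring in $\varphi$. There are finitely many choices for these data, and each is realized because $\Phi$ is infinite. The requirement that agents know what they are aware of only restricts the allowed profiles. So validity is decidable.

Otherwise, $\mathcal F$ contains an infinite frame. Apply Lemma A.2 to any distinct states $a_{r,j}$ and any $c_r$. Use the construction of Lemma A.3, replacing the generators $\Gamma$ and $\{c_m\}$ by the rows $R_m=\{a_{m,j}:j\in\mathbb Q\}$ for $m\in\mathbb N$.

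Let $\Phi_0\subseteq\Phi$ name the rows, and let $\Phi\setminus\Phi_0$ name the other generators. At every state, let every agent be aware of exactly the sentences whose primitive propositions lie in $\Phi_0$. Both assumptions on awareness hold. Since awareness is constant, $A_i$ and $X_i$ add no new truth sets. The proofs of C1 and C2, and the identification of the atoms, are unchanged.

Let $\mu(x,y)$ say that $x\subseteq P$ and $y\subseteq Q$ are atoms and that
$$\forall z\,\bigl(A_1z\Rightarrow(x\subseteq z\Leftrightarrow y\subseteq z)\bigr).$$
An automorphism preserving every row sends $x_m$ to $y_m$, so no sentence over $\Phi_0$ separates them. The proposition naming $R_m$ separates $x_m$ from every other $y_{m'}$. Thus $\mu$ codes $E$, and the proof of Lemma A.1 gives r.e.-completeness. ∎
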